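\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}[prop]{Lemma}
\newtheorem{teo}[prop]{Theorem}
\newtheorem{corolario}[prop]{Corollary}
\newtheorem{remark}[prop]{\sc Remark}
\numberwithin{equation}{section}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}

\title[Valuations on arbitrary Banach lattices]{Boundedness and integral representation of valuations on arbitrary Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every continuous valuation on an arbitrary Banach lattice is the integral of a unique Carath\'eodory kernel, over any measure space which represents the lattice and its dual. Conversely, every kernel for which the integrals exist defines a continuous valuation. A representation of the same kind holds on all uniformly complete vector lattices. We also characterize, by a fractional covering number, the Banach lattices on which valuations are bounded on norm bounded sets.
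\end{abstract}

\maketitle

\section{Introduction}

A valuation on a vector lattice $E$ is a map $V:E\to\R$ such that
$$
V(f\vee g)+V(f\wedge g)=V(f)+V(g)\qquad(f,g\in E).
$$
We always normalize it by $V(0)=0$. The notion comes from convex geometry: under the correspondence between star bodies and radial functions, this identity is the inclusion-exclusion rule for bodies.

Continuous valuations have been described one class of spaces at a time. Invariant valuations on $L_p$ and Orlicz spaces were classified in \cite{Ts,Ko}. On spaces of continuous functions, integral representations were obtained in \cite{CF,FK} under additional boundedness and uniform continuity assumptions. Building on \cite{Vi,TV1}, Tradacete and Villanueva \cite{TV2} removed these assumptions on the sphere, by an argument that applies to metrizable compact spaces. A measure-valued version on the sphere appeared recently in \cite{ILTV}.

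The general theory was started in \cite{TV}, where two theorems stand out. The first \cite[Theorem 1.1]{TV} concerns Banach lattices of functions over a non-atomic $\sigma$-finite measure which satisfy a lower $q$-estimate: on these, valuations continuous at $0$ are bounded on norm bounded sets. The second \cite[Theorem 1.2]{TV} extends work of Drewnowski and Orlicz \cite{DO}. It represents continuous valuations as integrals on order continuous function spaces over a $\sigma$-finite measure. In this paper we replace the hypothesis of the first theorem by a necessary and sufficient condition, and we prove the second for all Banach lattices.

Section \ref{s:control} contains the local results, in particular a measure which controls the increments of a valuation on an order interval. Section \ref{s:bdd} deals with boundedness. For $g_1,\dots,g_N\in E_+$ and $1\le m\le N$, let
$$
M_m(g_1,\dots,g_N)=\bigvee_{|I|=m}\ \bigwedge_{i\in I}g_i
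$$
be the pointwise $m$-th largest of the $g_i$. If $E$ is a Banach lattice with closed unit ball $B_E$, $f\in E_+$ and $U\subset E$ is solid, put
\begin{align*}
\kappa(f,U)&=\inf\{N/m:\ f\le M_m(g_1,\dots,g_N),\ g_i\in U\cap E_+\},\\
\kappa(U)&=\sup\{\kappa(f,U):\ f\in B_E\cap E_+\},
\end{align*}
with $\inf\emptyset=\infty$. These are analogues of Kelley's covering numbers \cite{Ke}.

\begin{teo}\label{t:bdd}
Let $E$ be a Banach lattice.
\begin{enumerate}
\item[(a)] Every valuation on $E$ which is continuous at $0$ is bounded on norm bounded sets if and only if $\kappa(\frac12B_E)<\infty$. In that case each such valuation satisfies $|V(f)|\le C_V(1+\|f\|)^q$, where $q=\log_2(2\kappa(\frac12B_E))$.
\item[(b)] Every continuous valuation on $E$ is bounded on norm bounded sets if and only if, whenever $E$ is the union of an increasing sequence of solid sets $U_n$, one has $\kappa(U_n)<\infty$ for some $n$.
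\item[(c)] The conditions in {\rm(b)} hold if $\kappa(\frac12B_E\cup[-u,u])<\infty$ for some $u\in E_+$. The converse is true if $E$ is order continuous or has a quasi-interior point, in particular if $E$ is separable.
\end{enumerate}
\end{teo}

Splitting a function into boundedly many small pieces is a classical way to bound superposition operators (see \cite{AZ}), and it is the method of \cite{TV}. It corresponds to $m=1$. Proposition \ref{p:mult} shows that $m=1$ does not suffice for a characterization.

In Sections \ref{s:models} and \ref{s:rep} we turn to integral representation. A \emph{model} of $E$ is a lattice homomorphism $J:E\to L_0(\mu)$ with dense range, where $(\Omega,\Sigma,\mu)$ is a direct sum of finite measure spaces. A \emph{kernel} for $J$ is a strong Carath\'eodory function $K:\R\times\Omega\to\R$ such that $K(0,\cdot)=0$ and $K(Jf(\cdot),\cdot)\in L_1(\mu)$ for all $f\in E$. Two kernels are identified if $K(\cdot,t)=K'(\cdot,t)$ for almost every $t$. A model of a Banach lattice \emph{represents $E^*$} if for each $\varphi\in E^*$ there is a measurable $g$ with $\varphi(f)=\int (Jf)g\,d\mu$ for all $f\in E$.

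\begin{teo}\label{t:rep}
Let $E$ be a Banach lattice.
\begin{enumerate}
\item[(a)] $E$ has an injective model which represents $E^*$.
\item[(b)] Let $J$ be any model which represents $E^*$. A map $V:E\to\R$ is a continuous valuation if and only if there is a kernel $K$ such that
\begin{equation}\label{e:rep}
V(f)=\int_\Omega K(Jf(t),t)\,d\mu(t)\qquad(f\in E).
\end{equation}
The kernel is unique.
\item[(c)] A model in which all continuous valuations have the form \eqref{e:rep} must represent $E^*$.
\end{enumerate}
\end{teo}

Part (a) is classical in substance; the new statement is (b). Together with (c), it says that a measure space serves for all continuous valuations exactly when it serves for the linear ones. The dual of an order continuous function space is its K\"othe dual \cite[1.b]{LT}, so \cite[Theorem 1.2]{TV} is the case in which $J$ is the inclusion. In general $\mu$ cannot be $\sigma$-finite, as $c_0(\Gamma)$ with $\Gamma$ uncountable shows.

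The existence of a representation depends neither on a norm nor on local convexity.

\begin{teo}\label{t:uc}
Every uniformly complete vector lattice $E$ has a model for which \eqref{e:rep} is a bijection between kernels and continuous valuations on $E$.
\end{teo}

Here continuity is relative uniform continuity. On quasi-Banach lattices, and on all complete metrizable locally solid lattices, it is ordinary continuity. We finish Section \ref{s:rep} with consequences for uniform continuity, for $L_1$ factorization and for arbitrary compact spaces.

\section{Preliminaries and notation}

Vector lattices are real and Archimedean, and our terminology is that of \cite{LT,MN}. For $u\in E_+$, the ideal $E_u$ generated by $u$ carries the norm $\|\cdot\|_u$ whose unit ball is $[-u,u]$. The lattice $E$ is \emph{uniformly complete} if every $E_u$ is complete, as happens in Banach lattices. By Kakutani's theorem, we may then identify $E_u$ with a space $C(S_u)$, $S_u$ compact Hausdorff, so that $u$ is the constant $1$. In particular, lattice relations among finitely many elements can be checked pointwise. Positive functionals on $E_u$ are identified with Radon measures on $S_u$.

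A valuation on a uniformly complete lattice is called \emph{continuous} if its restriction to each $(E_u,\|\cdot\|_u)$ is continuous. If $f_n\to f$ in a complete metrizable locally solid lattice, then some subsequence satisfies $|f_{n_k}-f|\le x/k$, where $x=\sum_k k|f_{n_k}-f|$. Hence in these lattices the definition agrees with the topological one.

Every valuation satisfies
\begin{equation}\label{e:pm}
V(f)=V(f_+)+V(-f_-),
\end{equation}
and it follows that $V$ is additive on disjoint elements. Applying this to the valuation $x\mapsto V(f+x)-V(f)$ gives
\begin{equation}\label{e:local}
V(f+h+k)+V(f)=V(f+h)+V(f+k)\quad\text{if }|h|\wedge|k|=0.
\end{equation}

Throughout, $(\Omega,\Sigma,\mu)$ is the direct sum of a family of finite measure spaces $\Omega_i$. This includes all $\sigma$-finite spaces. The topology of $L_0(\mu)$ is that of convergence in measure on each $\Omega_i$. A function $K:\R\times\Omega\to\R$ is \emph{strong Carath\'eodory} if $K(\lambda,\cdot)$ is measurable for all $\lambda$ and $K(\cdot,t)$ is continuous for almost all $t$. After a change on a null set, we may assume continuity for all $t$.

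\section{Order-boundedness and control measures}\label{s:control}

In this section $V$ is a continuous valuation on a uniformly complete vector lattice $E$. The first lemma is \cite[Lemma 3.1]{TV1}; see also \cite[Section 3]{TV}. We include its short proof.

\begin{lema}\label{l:ob}
$V$ is bounded on order intervals.
\end{lema}

\begin{proof}
We have $V(f)=V(f\vee cu)+V(f\wedge cu)-V(cu)$. So if $V$ is unbounded on $[au,bu]$, it is unbounded on $[au,cu]$ or on $[cu,bu]$, where $c=(a+b)/2$. Repeated bisection gives a multiple of $u$ at which $V|_{E_u}$ is not continuous.
\end{proof}

Call a positive functional $\nu$ on $E_u$ \emph{admissible} if
$$
\nu(u\wedge x/n)\to0\quad\text{for every }x\in E_+.
$$
The next construction modifies the control measures of \cite{Vi,TV1}. Using increments of $V$ instead of its values gives a Lipschitz estimate, which will later allow us to extend $V$ by Lusin approximation.

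\begin{prop}\label{p:control}
For every $u\in E_+$ there is an admissible Radon measure $\nu$ on $S_u$ such that
\begin{equation}\label{e:control}
|V(f)-V(g)|\le\nu(\{f\ne g\})\qquad(f,g\in[-u,u]).
\end{equation}
\end{prop}

\begin{proof}
For $G\subset S_u$ open, set
$$
\nu(G)=\sup\{V(f)-V(g):\ f,g\in[-u,u],\ \supp(f-g)\subset G\}.
$$
This is finite by Lemma \ref{l:ob}. It is monotone, $\nu(\emptyset)=0$, and $\nu(G)$ is the supremum of $\nu(G')$ over open sets with $\overline{G'}\subset G$.

Suppose that $\supp(f-g)\subset G_1\cup G_2$. Choose a continuous $0\le\psi\le1$ with support in $G_1$ which equals $1$ near $\supp(f-g)\setminus G_2$. Then $h=g+\psi(f-g)$ lies in $[-u,u]$, $\supp(h-g)\subset G_1$ and $\supp(f-h)\subset G_2$. Thus $\nu$ is subadditive. Since supports are compact, it is countably subadditive.

Now let $G_1,G_2$ be disjoint, and let $f_i,g_i\in[-u,u]$ be such that $h_i=f_i-g_i$ has support in $G_i$. By Urysohn's lemma there is $g\in[-u,u]$ with $g=g_i$ on $\supp h_i$ for $i=1,2$. Then $g+h_1+h_2\in[-u,u]$. As $h_i$ is disjoint from $g-g_i$, \eqref{e:local} gives
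$$
V(g+h_1+h_2)-V(g)=\sum_{i=1}^2\big(V(g+h_i)-V(g)\big)=\sum_{i=1}^2\big(V(f_i)-V(g_i)\big).
$$
So $\nu$ is additive on disjoint open sets.

Extend $\nu$ to an outer measure by $\nu(A)=\inf\{\nu(G):G\supset A\text{ open}\}$. If $G,H,G'$ are open and $\overline{G'}\subset H\cap G$, then
$$
\nu(H)\ge\nu(G')+\nu(H\setminus\overline{G'})\ge\nu(G')+\nu(H\setminus G).
$$
Hence $\nu(H)\ge\nu(H\cap G)+\nu(H\setminus G)$. It follows that open sets are measurable and that $\nu$ is a Radon measure.

Given $f,g\in[-u,u]$, the function $f_\varepsilon=g+(f-g-\varepsilon u)_+-(g-f-\varepsilon u)_+$ lies in $[-u,u]$, and $\supp(f_\varepsilon-g)\subset\{f\neq g\}$. Letting $\varepsilon\to0$ proves \eqref{e:control}.

Finally, let $x\in E_+$ and $\psi_n=u\wedge x/n$. Given $\varepsilon>0$, take $f,g\in[-u,u]$ with $V(f)-V(g)>\nu(S_u)-\varepsilon$, and put $h_n=g+\psi_n(f-g)$. Since $|h_n-g|\le2x/n$, we have $V(h_n)\to V(g)$. By \eqref{e:control},
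$$
\nu(S_u)-\varepsilon<\nu(\{\psi_n<1\})+V(h_n)-V(g).
$$
As $\varepsilon$ was arbitrary, $\nu(\{\psi_n=1\})\to0$. The identity $\psi_{n^2}\wedge (u/n)=\psi_n/n$ shows that $\psi_{n^2}<1/n$ wherever $\psi_n<1$. Thus $\nu(\psi_{n^2})\to0$. The sequence $(\psi_n)$ decreases, so $\nu$ is admissible.
\end{proof}

\section{Boundedness on norm bounded sets}\label{s:bdd}

In this section $E$ is a Banach lattice and $B=B_E$. By \eqref{e:pm}, and because $f\mapsto V(-f)$ is a valuation along with $V$, it suffices to estimate valuations on $E_+$. Two lemmas show that covering numbers and valuations are dual to each other. The first needs no continuity.

\begin{lema}\label{l:upper}
If $V$ is a valuation, $U$ is solid and $\kappa(f,U)<\infty$, then
$$|V(f)|\le2\kappa(f,U)\sup_{U\cap E_+}|V|.$$
\end{lema}

\begin{proof}
Let $f\le M_m(g_1,\dots,g_N)$ with $g_i\in U\cap E_+$. Replacing $g_i$ by $g_i\wedge f$, we may assume that $M_j(g_1,\dots,g_N)=f$ for $j\le m$. Write $M^i_j=M_j(g_1,\dots,g_i)$, with $M^i_j=0$ for $j>i$, and read $g_i\wedge M_0^{i-1}$ as $g_i$. Then
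$$M^i_j=M^{i-1}_j\vee(g_i\wedge M^{i-1}_{j-1}),$$
and the infimum of the two terms on the right is $g_i\wedge M_j^{i-1}$. Therefore
$$
V(M_j^i)-V(M_j^{i-1})=V(g_i\wedge M_{j-1}^{i-1})-V(g_i\wedge M_j^{i-1}).
$$
Summing over $j\le m$ and $i\le N$ gives
$$
mV(f)=\sum_{i=1}^N\big(V(g_i)-V(g_i\wedge M_m^{i-1})\big).
$$
All the arguments on the right belong to $U\cap E_+$.
\end{proof}

\begin{lema}\label{l:lower}
Let $U$ be a solid neighborhood of $0$, $c>0$ and $\kappa(f,U)>2c+1$. There is a bounded continuous valuation $W\ge0$ such that $W\le1$ on $U$ and $W(2f)>c$.
\end{lema}

\begin{proof}
The map $d(g)=(|g|-f)_+\wedge f$ is continuous and satisfies $d(0)=0$ and $d(2f)=f$. It acts pointwise, so $d(g\vee h)+d(g\wedge h)=d(g)+d(h)$. Let
$$
D=\Big\{x\in E:\ |x|\le\frac1N\sum_{i=1}^Nd(g_i)\text{ for some }N\text{ and }g_1,\dots,g_N\in U\cap E_+\Big\}.
$$
This set is solid and its closure is convex.

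Suppose that $f/c\in\overline D$. Then $f\le\frac cN\sum_i d(g_i)+h$ for some $g_i\in U\cap E_+$ and $h\ge0$ with $2h\in U$. Pointwise, $d(g_i)\le f$, and $d(g_i)$ vanishes unless $g_i>f$. So at a point where $f>2h$, at least $m=\lceil N/(2c)\rceil$ of the $g_i$ exceed $f$. Adding $m$ copies of $2h$ to the list $g_1,\dots,g_N$, we get $\kappa(f,U)\le(N+m)/m\le2c+1$, a contradiction.

Hence there is $\varphi\in E^*$ with $\varphi\le1$ on $D$ and $\varphi(f)>c$. Since $D$ is solid, $W=|\varphi|\circ d$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bdd}]
For a valuation $V$, write $\beta(r)=\sup\{|V(f)|:f\in rB\cap E_+\}$. If $V$ is continuous at $0$, then $\beta(r)<\infty$ for small $r$. Note also that $\kappa(rf,rU)=\kappa(f,U)$.

(a) If $\kappa(\frac12B)<\infty$, Lemma \ref{l:upper} gives $\beta(2r)\le2\kappa(\frac12B)\beta(r)$. The growth estimate follows by iteration.

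Suppose that $\kappa(\frac12B)=\infty$, and let $r_n=1-2^{-n}$. We first find continuous valuations $W_n\ge0$ with
\begin{equation}\label{e:Wn}
\sup_{r_nB}W_n\le2^{-n},\qquad\sup_{r_{n+1}B}W_n>n.
\end{equation}
Put $\rho=r_{n+1}/r_n$ and choose $k$ with $\rho^k\ge4$. Lemma \ref{l:lower} gives a bounded continuous valuation $W\ge0$ with $\sup_{B/2}W\le1$ and $\sup_{2B}W>(n2^n)^k$. Let $b_j=\max\{1,\sup_{\rho^jB/2}W\}$. Since $b_0=1$ and $b_k>(n2^n)^k$, there is $j<k$ with $b_{j+1}>n2^nb_j$. Then $W_n(g)=W(\rho^jg/(2r_n))/(2^nb_j)$ satisfies \eqref{e:Wn}.

Let $L:\R^{\mathbb N}\to\R$ be a linear map which extends summation on $\ell_1$, and set $V(g)=L((W_n(g))_n)$. This is a valuation on $E$. On the open unit ball it equals $\sum_nW_n$, which converges locally uniformly there. So $V$ is continuous on that ball, and it is unbounded on it by \eqref{e:Wn}.

(b) Assume the covering condition, and let $V$ be continuous and $r>0$. The sets
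$$U_n=\{g:\ |V(rh)|\le n\text{ whenever }|h|\le|g|\}$$
are solid and increasing, and they cover $E$ by Lemma \ref{l:ob}. For some $n$, Lemma \ref{l:upper} gives $\beta(r)\le2n\kappa(U_n)<\infty$.

Conversely, let $(U_n)$ be an increasing solid cover of $E$ with $\kappa(U_n)=\infty$ for all $n$. Every $g\in E$ is interior to some $U_n$. Otherwise we could choose $g_n\notin U_n$ with $\|g_n-g\|\le2^{-n}$, and then $|g|+\sum_n|g_n-g|$ would belong to no $U_n$. After discarding some initial terms, each $U_n$ is therefore a neighborhood of $0$. Lemma \ref{l:lower} gives continuous valuations $W_n\ge0$ with $W_n\le2^{-n}$ on $U_n$ and $\sup_{2B}W_n>n$. The series $\sum_nW_n$ converges locally uniformly on $E$. Its sum is a continuous valuation which is unbounded on $2B$.

(c) If $C=\kappa(\frac12B\cup[-u,u])<\infty$ and $V$ is continuous, then
$$\beta(r)\le2C\max\Big\{\beta(r/2),\ \sup_{[0,ru]}|V|\Big\}.$$
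By Lemma \ref{l:ob} and iteration, $\beta$ is finite everywhere.

Suppose that no such $u$ exists. We choose $u_n\in E_+$ and $f_n\in B\cap E_+$ with
\begin{equation}\label{e:fn}
\kappa\big(f_n,\tfrac12B\cup[-2u_n,2u_n]\big)>n.
\end{equation}
If $e$ is a quasi-interior point, take $u_n=ne$ and let $P$ be the identity. If $E$ is order continuous, take recursively $u_n=n\sum_{j<n}f_j$, and let $P$ be the projection onto the band generated by all the $f_n$. In both cases $(u_n)$ increases, $Pf_n=f_n$, and $\|(P|g|-u_n)_+\|\to0$ for every $g\in E$. Thus the sets
$$U_k=\{g:\ \|(P|g|-u_k)_+\|\le1/4\}$$
form an increasing solid cover of $E$.

Let $n\ge k$ and $f_n\le M_m(g_1,\dots,g_N)$ with $g_i\in U_k\cap E_+$. Then $f_n\le M_m(Pg_1,\dots,Pg_N)$ and $Pg_i\le2u_n\vee2(Pg_i-u_n)_+$. Replace each $Pg_i$ by these two elements. By \eqref{e:fn} we get $2N/m>n$. Hence $\kappa(U_k)=\infty$ for every $k$, and the conditions in (b) fail.
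\end{proof}

\subsection{Examples}

In each of the following cases, every $f\in B\cap E_+$ is dominated by the supremum of boundedly many elements of $\frac12B$, so that $\kappa(\frac12B)<\infty$.
\begin{enumerate}
\item $E$ is a non-atomic function space with a lower $q$-estimate. As in \cite{TV}, one cuts off disjoint pieces of $f$ of norm $\frac12$, and the lower estimate bounds their number.
\item $E=L_p(\mu;F)$, where $\mu$ is non-atomic, $1\le p<\infty$ and $F$ is any Banach lattice. Divide $\Omega$ into $n\ge2^p$ sets on which $\|f(\cdot)\|_F^p$ has the same integral.
\item $E$ is rearrangement invariant on $[0,1]$ with finite upper Boyd index. Take a countably valued $f'$ with $f\le f'\le2f$, and divide each level set into $n$ equal parts. This splits $f'$ into $n$ pieces equimeasurable with $t\mapsto (f')^*(nt)$, whose norm tends to $0$ uniformly in $f$.
\end{enumerate}
The last two classes include $L_p(\mu;c_0)$ and $L_{p,\infty}$ $(1<p<\infty)$, which satisfy no lower $q$-estimate with $q<\infty$.

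\begin{remark}\rm
In a non-atomic order continuous lattice, each $u\ge0$ is a finite supremum of elements of $\frac12B$. There the conditions in (a), (b) and (c) are all equivalent to $\kappa(\frac12B)<\infty$.

The converse in (c) does need some hypothesis. In $C_0[0,\omega_1)$ every bounded sequence is order bounded, so the conditions in (b) hold by Lemma \ref{l:ob}. But each $u$ vanishes at some successor ordinal $\alpha$, and then $\kappa(\chi_{\{\alpha\}},\frac12B\cup[-u,u])=\infty$.
\end{remark}

We now show that the multiplicity $m$ cannot be removed from Theorem \ref{t:bdd}. The construction is modelled on pathological submeasures \cite{Ta}, and it uses a rounding argument of the kind found in \cite{BF}.

\begin{prop}\label{p:mult}
There is a separable Banach lattice $E$ with $\kappa(\frac12B)\le17$ and the following property. For all $u\in E_+$ and $n\in\mathbb N$, some $f\in B\cap E_+$ is not dominated by any $u\vee g_1\vee\dots\vee g_n$ with $g_i\in\frac12B$.
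\end{prop}

\begin{proof}
Let $\Gamma_k$ be the family of $k$-element subsets of $\{1,\dots,4k\}$. For $h:\Gamma_k\to\R$, define
$$
p(h)=\inf\Big\{a+\frac12\sum_{i=1}^{4k}c_i:\ a\in\R,\ c_i\ge0,\ h(S)\le a+\sum_{i\in S}c_i\text{ for all }S\in\Gamma_k\Big\}.
$$
The functional $p$ is sublinear and monotone, dominates the mean, and fixes constants. Also $p(\chi_{\{S:\,i\in S\}})\le\frac12$.

Given $h_1,\dots,h_l$ with $l<k$, there is $S\in\Gamma_k$ with $h_j(S)\le p(h_j)$ for all $j$. To see this, take nearly optimal $(a^j,c^j)$ and consider
$$
\Big\{x\in[0,1]^{4k}:\ \sum_ix_i=2k,\ \sum_ic_i^jx_i=\frac12\sum_ic_i^j\ \ (j\le l)\Big\}.
$$
This polytope contains $(\frac12,\dots,\frac12)$. An extreme point has at most $l+1\le k$ coordinates in $(0,1)$, so at least $k$ of its coordinates equal $1$. Any $k$ of these form a set $S$ with $h_j(S)\le a^j+\frac12\sum_ic_i^j$. Since $\Gamma_k$ is finite, the assertion follows.

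Call a function $h$ on $\Gamma_k^{\mathbb N}$ cylindrical if it depends on finitely many coordinates. Define $\|h\|$ by applying $p$ to $|h|$ in the last of these coordinates, then in the preceding one, and so on. This is a lattice norm with $\|1\|=1$. Choosing coordinates successively, we find for any $l<k$ cylindrical functions a point at which $|h_j|\le\|h_j\|$ for all $j$. Let $F_k$ be the completion, and let $E$ be the $c_0$-sum of the $F_k$.

Given $f\in B\cap E_+$, choose $f'\in B\cap E_+$ with finitely many nonzero components, all cylindrical, and $\|f-f'\|\le\frac14$. Multiply each nonzero component of $2f'$ by the indicator of $\{i\in S,\ i'\in S'\}$, where $S,S'$ are two later, unused coordinates. Letting $(i,i')$ vary independently in each component produces $N$ elements of $\frac12B$. At every point, at least $N/16$ of them equal $2f'$. As $f\le2f'\vee2|f-f'|$, adding $N/16$ copies of $2|f-f'|$ gives $\kappa(f,\frac12B)\le17$.

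Given $u$ and $n$, choose $k\ge n+3$ such that the $k$-th component of $u$ has norm at most $\frac12$. Let $f$ be the function $1\in F_k$. A domination as in the statement would give $1\le h_0\vee\dots\vee h_n$ in $F_k$ with $\|h_j\|\le\frac12$. Approximate the $h_j$ by cylindrical $h_j'$ of norm at most $\frac12$, so closely that $h'=(1-\bigvee_jh_j')_+$ has norm less than $\frac12$. At some point, all $h_j'\le\frac12$ and $h'<\frac12$. This contradicts $1\le\bigvee_jh'_j+h'$.
\end{proof}

\section{Models of a vector lattice}\label{s:models}

From now on $E$ is a uniformly complete vector lattice. For a model $J:E\to L_0(\mu)$, let $X$ be the ideal of $L_0(\mu)$ generated by $J(E)$. By density, each $\Omega_i$ is covered, up to a null set, by countably many sets $\{Ju\ge1\}$. Refining the decomposition of $\Omega$, we may assume that $\chi_{\Omega_i}\in X$ for all $i$.

Completeness gives the following form of Lusin's theorem.

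\begin{lema}\label{l:lusin}
Let $J$ be a model, $u\in E_+$, $h\in L_0(\mu)$ with $|h|\le Ju$, and $0\le w\in L_1(\mu)$. For every $\varepsilon>0$ there is $f\in[-u,u]$ with $\int_{\{Jf\ne h\}}w\,d\mu<\varepsilon$.
\end{lema}

\begin{proof}
Write $\tau=w\,d\mu$. Let $r\in L_0(\mu)$ and $a,\eta>0$. By density, there is $x\in E$ such that $|Jx-r|\le\frac a2Ju$ on $\{Ju>0\}$, apart from a set of $\tau$-measure less than $\eta$. Then $g=(x\wedge au)\vee(-au)$ satisfies $|Jg-r|\le\frac a2Ju$ on $\{|r|\le aJu\}$, apart from the same set.

Apply this successively for $n\ge0$, with $a=2^{-n}$, $\eta=2^{-n-1}\varepsilon$ and $r=h-J(g_0+\dots+g_{n-1})$. We obtain $g_n$ with $|g_n|\le2^{-n}u$ such that, outside a set of $\tau$-measure less than $\varepsilon$,
$$|h-J(g_0+\dots+g_n)|\le2^{-n-1}Ju\quad\text{for all }n.$$
The series $g=\sum_ng_n$ converges in $E_u$. As $J$ is positive, $Jg=h$ outside that set. Take $f=(g\wedge u)\vee(-u)$.
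\end{proof}

For $w\in L_1(\mu)$ vanishing on $\{Ju=0\}$, define $T_uw\in E_u^*$ by
$$
T_uw(f)=\int_{\{Ju>0\}}\frac{Jf}{Ju}\,w\,d\mu.
$$
Lemma \ref{l:lusin}, with $h=\operatorname{sign}(w)Ju$, shows that $\|T_uw\|=\|w\|_1$. So $T_u$ has closed range. Moreover, $T_uw\ge0$ implies $\|w\|_1=T_uw(u)=\int w\,d\mu$, and hence $w\ge0$. We call the model \emph{full} if, for every $u$, all admissible functionals on $E_u$ are in the range of $T_u$.

\begin{prop}\label{p:exist}
Every uniformly complete vector lattice has a full model.
\end{prop}

\begin{proof}
Let $\nu\ne0$ be admissible on $E_u$. For $x\in E_+$, let $J_\nu x$ be the pointwise supremum on $S_u$ of the functions $x\wedge nu$. It is finite $\nu$-almost everywhere, since $\nu(\{J_\nu x=\infty\})\le\nu(u\wedge x/n)$ for all $n$. The map $J_\nu$ is positively homogeneous and preserves infima. It is additive because
$$(x+y)\wedge nu\le x\wedge nu+y\wedge nu\le(x+y)\wedge2nu.$$
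So it extends to a lattice homomorphism $J_\nu:E\to L_0(\nu)$. This is the identity on $C(S_u)$ and therefore has dense range.

Consider the sets of pairs $(u,\nu)$ for which $(J_\nu)_\nu:E\to\prod_\nu L_0(\nu)$ has dense range. This property is determined by finite subsets, so there is a maximal such set. It defines a model $J:E\to L_0(\mu)$, where $\mu$ is the direct sum of the measures $\nu$. We show that $J$ is full.

Let $\sigma$ be admissible on $E_v$. By exhaustion, there is $w\ge0$ with $T_vw\le\sigma$ such that no nonzero $w'\ge0$ satisfies $T_v(w+w')\le\sigma$. The functional $\sigma_0=\sigma-T_vw$ is admissible. For $w'\ge0$, the functional $\sigma_0\wedge T_vw'$ is bounded by the seminorm $f\mapsto\int|Jf/Jv|\,w'd\mu$. By the Hahn--Banach theorem it equals $T_v(bw')$ for a bounded measurable $b$. The choice of $w$ then forces $\sigma_0\wedge T_vw'=0$.

Suppose that $\sigma_0\ne0$. Let $F$ be the closure of the range of $(J,J_{\sigma_0})$ in $L_0(\mu)\times L_0(\sigma_0)$; it is a vector sublattice. Let $A$ be a finite union of sets $\Omega_i$, and let $w'=\chi_{A\cap\{Jv>0\}}$. Since $(\sigma_0\wedge T_vw')(v)=0$, there are $h_n\in[0,v]$ with
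$$T_vw'(h_n)+\sigma_0(v-h_n)\to0.$$
Thus $Jh_n\to0$ in measure on $A$, and $h_n\to1$ in $L_0(\sigma_0)$. As $A$ was arbitrary, $(0,1)\in F$. It follows that $(0,f)=(Jf,f)\wedge(0,1)\in F$ for all $f\in[0,v]$. So $F$ contains $\{0\}\times L_0(\sigma_0)$, and hence it is the whole product. This contradicts maximality. Therefore $\sigma=T_vw$.
\end{proof}

\begin{prop}\label{p:dual}
If $E$ is a Banach lattice, every model which represents $E^*$ is full.
\end{prop}

\begin{proof}
Let $\nu$ be admissible on $E_u$ and $\varepsilon>0$. We claim that, for some $C$,
$$|\nu(f)|\le C\|f\|+\varepsilon\|f\|_u\qquad(f\in E_u).$$
If not, there are $f_n$ with $\|f_n\|_u=1$ and $\nu(|f_n|)>4^n\|f_n\|+\varepsilon$. Then $\|f_n\|\le4^{-n}\nu(u)$, so $x=\sum_nn|f_n|$ exists in $E$. Since $|f_n|\le u\wedge x/n$, this contradicts admissibility.

Apply the Hahn--Banach theorem to the diagonal of $E\times E_u$. It gives $\varphi\in E^*$ whose restriction to $E_u$ is within $\varepsilon$ of $\nu$ in $E_u^*$. If $g$ represents $\varphi$, this restriction is $T_u(gJu)$. The range of $T_u$ is closed, so it contains $\nu$.
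\end{proof}

\section{Integral representation of valuations}\label{s:rep}

Fix a model $J:E\to L_0(\mu)$. We first pass from kernels to valuations. For ideals of measurable functions, automatic continuity is proved by gluing functions along disjoint sets (see \cite{AZ,DO,TV}). Here $J(E)$ need not be stable under multiplication by characteristic functions, so the gluing can only be approximate.

\begin{lema}\label{l:env}
For every kernel $K$ and every $u\in E_+$, the function
$$K_u^*(t)=\sup\{|K(\lambda,t)|:|\lambda|\le Ju(t)\}$$
is integrable.
\end{lema}

\begin{proof}
Fix $a\in[-1,1]$ and a sign $\theta=\pm1$. Put
$$G(s,t)=|K((a+\theta s)Ju(t),t)|,\qquad G_\delta(t)=\sup_{0\le s\le\delta}G(s,t).$$
Each $G_\delta$ is finite and measurable. By compactness of $[-1,1]$, it suffices to prove that some $G_\delta$ is integrable. Call $Z\in\Sigma$ \emph{large} if $\int_ZG_\delta\,d\mu=\infty$ for all $\delta>0$. Since $G_\delta$ increases with $\delta$, if a union of two sets is large then so is one of them. Suppose that $Z_0=\Omega$ is large.

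We construct $Z_n$, $A_n$ and $f_n$ by induction. At step $n\ge1$, let $\delta=2^{-n}$. Choose disjoint sets $A,A'\subset Z_{n-1}$ on each of which the integral of $G_\delta$ is finite and greater than $2$. Choose a measurable $s_n:\Omega\to[0,\delta]$ with $G(s_n(t),t)\ge G_\delta(t)/2$, for instance the first suitable rational in a fixed enumeration. By Lemma \ref{l:lusin} there is $g\in[-\delta u,\delta u]$ such that $Jg=s_nJu\,(\chi_A-\chi_{A'})$ outside a set $N_n$ with
$$
\int_{N_n}\Big(\chi_{A\cup A'}G_\delta+\sum_{k<n}\chi_{A_k}G_{2^{-k}}\Big)d\mu<2^{-n}.
$$
The set $Z_{n-1}\setminus(A\cup A')$ is large, and it is covered by $\{Jg_+=0\}$ and $\{Jg_-=0\}$. So we can take $(f_n,A_n)$ to be $(g_+,A)$ or $(g_-,A')$ in such a way that
$$Z_n=\{Jf_n=0\}\cap Z_{n-1}\setminus(A\cup A')$$
is large.

The sets $A_n$ are pairwise disjoint. We have $Jf_n=0$ on $A_k$ for $n<k$, and $Jf_n=s_nJu\,\chi_{A_n}$ outside $N_n$. Consequently $f=\sum_nf_n\in E_u$ satisfies $Jf=s_kJu$ on $A_k\setminus\bigcup_{n\ge k}N_n$. Hence
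$$
\int_{A_k}|K(J(au+\theta f)(t),t)|\,d\mu(t)\ge\frac12\Big(2-\sum_{n\ge k}2^{-n}\Big)\ge\frac12
$$
for every $k$. This contradicts the integrability required of a kernel.
\end{proof}

\begin{prop}\label{p:converse}
Every kernel defines a continuous valuation by \eqref{e:rep}, and it is determined by this valuation.
\end{prop}

\begin{proof}
The valuation identity holds pointwise under the integral. Continuity on each $E_u$ follows from Lemma \ref{l:env} and dominated convergence.

Suppose that $K$ defines the zero valuation. If $|h|\le Ju$ and $f\in[-u,u]$, then
$$\Big|\int K(h(t),t)\,d\mu(t)\Big|\le2\int_{\{Jf\ne h\}}K_u^*\,d\mu.$$
By Lemma \ref{l:lusin}, the left side is zero for all $h\in X$. Taking $h=q\chi_A$, with $q\in\mathbb Q$ and $A\subset\Omega_i$, gives $K(q,\cdot)=0$ almost everywhere. By continuity, $K(\cdot,t)=0$ for almost every $t$.
\end{proof}

Now we pass from valuations to kernels. The last two steps of the next proof adapt the argument of Drewnowski and Orlicz \cite{DO}, in the form used in \cite{TV2}.

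\begin{prop}\label{p:kernel}
Let $V$ be a continuous valuation. Suppose that for each $u\in E_+$ there is $0\le w_u\in L_1(\mu)$ with
\begin{equation}\label{e:dom}
|V(f)-V(g)|\le\int_{\{Jf\ne Jg\}}w_u\,d\mu\qquad(f,g\in[-u,u]).
\end{equation}
Then $V$ has the form \eqref{e:rep} for some kernel.
\end{prop}

\begin{proof}
Write $d_u(h,k)=\int_{\{h\ne k\}}w_u\,d\mu$. This is a pseudometric on $L_0(\mu)$.

\emph{Step 1: extension to $X$.} If $|h|\le Ju$, Lemma \ref{l:lusin} gives $f_n\in[-u,u]$ with $d_u(Jf_n,h)\to0$. By \eqref{e:dom}, the limit $\tilde V(h)=\lim_nV(f_n)$ exists and does not depend on the sequence. It does not depend on $u$ either. Indeed, if $u\le u'$, the lemma with weight $w_u+w_{u'}$ gives one sequence which works for both, and any two choices have a common upper bound. We have $\tilde V\circ J=V$ and
\begin{equation}\label{e:lip}
|\tilde V(h)-\tilde V(k)|\le d_u(h,k)\qquad(|h|,|k|\le Ju).
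\end{equation}
If $f_n$ and $g_n$ approximate $h$ and $k$, then $f_n\vee g_n$ and $f_n\wedge g_n$ approximate $h\vee k$ and $h\wedge k$. So $\tilde V$ is a valuation on $X$.

\emph{Step 2: if $|h_n|\le Ju$ and $h_n\to h$ almost everywhere, then $\tilde V(h_n)\to\tilde V(h)$.} Let $\tau=w_{2u}\,d\mu$ and $\varepsilon>0$. Choose $f\in[-u,u]$ with $\tau(\{Jf\ne h\})<\varepsilon$. Then choose $\delta\in(0,1)$ such that $|V(f+g)-V(f)|<\varepsilon$ whenever $|g|\le\delta u$. For large $n$, the set $A_n=\{|h_n-h|>\delta Ju\}$ has $\tau(A_n)<\varepsilon$. Lemma \ref{l:lusin} gives $g_n\in[-\delta u,\delta u]$ such that $Jg_n=(h_n-h)\chi_{\Omega\setminus A_n}$ outside a set of $\tau$-measure less than $\varepsilon$. Then $d_{2u}(J(f+g_n),h_n)<3\varepsilon$, and \eqref{e:lip} yields $|\tilde V(h_n)-\tilde V(h)|<5\varepsilon$.

\emph{Step 3: densities.} For $|h|\le Ju$, the set function $A\mapsto\tilde V(h\chi_A)$ is additive. By \eqref{e:lip} its modulus is at most $\int_Aw_u\,d\mu$. By the Radon--Nikodym theorem there is $\Phi(h)\in L_1(\mu)$ with
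$$\tilde V(h\chi_A)=\int_A\Phi(h)\,d\mu\qquad(A\in\Sigma).$$
Clearly $\Phi(0)=0$, and $\Phi(h)=\Phi(k)$ almost everywhere on $\{h=k\}$. We refer to this as locality.

Let $h_n\to h$ as in Step 2, and put $A_n=\{\Phi(h_n)>\Phi(h)\}$. Applying Step 2 to $k_n=h_n\chi_{A_n}+h\chi_{\Omega\setminus A_n}$ gives
$$\int(\Phi(h_n)-\Phi(h))_+\,d\mu=\tilde V(k_n)-\tilde V(h)\to0.$$
The negative parts are treated in the same way. Thus $\Phi(h_n)\to\Phi(h)$ in $L_1(\mu)$.

\emph{Step 4: the kernel.} Fix $i$. For $q\in\mathbb Q$, let $K_0(q,\cdot)$ be a representative of $\Phi(q\chi_{\Omega_i})$ on $\Omega_i$, with $K_0(0,\cdot)=0$. By locality, every bounded, measurable, rational-valued $p$ supported in $\Omega_i$ satisfies
\begin{equation}\label{e:rat}
\Phi(p)(t)=K_0(p(t),t)\quad\text{for almost every }t\in\Omega_i.
\end{equation}

We claim that, for almost every $t\in\Omega_i$, the function $K_0(\cdot,t)$ is uniformly continuous on bounded subsets of $\mathbb Q$. Otherwise there are $M,\varepsilon>0$, a set $A\subset\Omega_i$ of positive measure, and functions $p_n,q_n:A\to\mathbb Q\cap[-M,M]$ with
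$$|p_n-q_n|<1/n,\qquad|K_0(p_n(t),t)-K_0(q_n(t),t)|>\varepsilon\quad(t\in A).$$
Taking the first suitable pair of rationals in a fixed enumeration makes $p_n$ and $q_n$ measurable. Let $p=\liminf_np_n$, and let $n_j(t)$ be the first $n\ge j$ with $|p_n(t)-p(t)|<1/j$. Put $P_j(t)=p_{n_j(t)}(t)$ and $Q_j(t)=q_{n_j(t)}(t)$, and extend these functions by zero outside $A$. Both sequences are bounded and converge pointwise to $p\chi_A$. By Step 3, $\Phi(P_j)-\Phi(Q_j)\to0$ in $L_1(\mu)$. By \eqref{e:rat}, however, its modulus exceeds $\varepsilon$ almost everywhere on $A$. This proves the claim.

Let $K(\cdot,t)$ be the continuous extension of $K_0(\cdot,t)$ to $\R$, and let it be zero on the exceptional set. Doing this for every $i$ defines a strong Carath\'eodory function. A bounded measurable $h$ supported in $\Omega_i$ is a uniform limit of rational-valued functions. So Step 3 and \eqref{e:rat} give $\Phi(h)(t)=K(h(t),t)$ almost everywhere. By locality on the sets $\Omega_i\cap\{|h|\le n\}$, the same holds for every $h\in X$. Taking $h=Jf$ shows that $K$ is a kernel and proves \eqref{e:rep}.
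\end{proof}

\begin{proof}[Proof of Theorems \ref{t:rep} and \ref{t:uc}]
Let $J$ be a full model and $V$ a continuous valuation. Given $u\in E_+$, the measure $\nu$ of Proposition \ref{p:control} is admissible. Hence $\nu=T_uw_u$ for some $w_u\ge0$. For $f,g\in[-u,u]$, monotone convergence gives
$$
\nu(\{f\ne g\})=\lim_n\nu(u\wedge n|f-g|)=\int_{\{Jf\ne Jg\}}w_u\,d\mu.
$$
Thus \eqref{e:dom} holds. By Propositions \ref{p:converse} and \ref{p:kernel}, formula \eqref{e:rep} is a bijection between kernels and continuous valuations. Now Theorem \ref{t:uc} follows from Proposition \ref{p:exist}, and Theorem \ref{t:rep}(b) follows from Proposition \ref{p:dual}.

For Theorem \ref{t:rep}(c), let $K$ be a kernel for $\varphi\in E^*$. For each $q\in\mathbb Q$, the kernels $K(q\lambda,t)$ and $qK(\lambda,t)$ define the same valuation, so they coincide. By continuity, $K(\lambda,t)=\lambda K(1,t)$ for almost every $t$ and all $\lambda$. Thus $K(1,\cdot)$ represents $\varphi$.

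Finally, by (c), the model of Theorem \ref{t:uc} represents $E^*$. It is injective because $E^*$ separates points. This proves (a).
\end{proof}

\subsection{Uniform continuity and $L_1$ factorization}

The following result extends to all Banach lattices the uniform continuity theorem of \cite{TV2} and the $L_1$ factorization of \cite{TV}.

\begin{corolario}\label{c:unif}
Let $V$ be a continuous valuation on a Banach lattice $E$. Then $V(f)=\int\Psi(f)\,d\mu$, where $\Psi:E\to L_1(\mu)$ is a continuous $L_1(\mu)$-valued valuation. Both $\Psi$ and $V$ are uniformly continuous on order intervals for the norm of $E$.
\end{corolario}

\begin{proof}
Put $\Psi(f)(t)=K(Jf(t),t)$, with $J$ and $K$ as in Theorem \ref{t:rep}. This map is continuous by Lemma \ref{l:env} and dominated convergence. Let $f_n,g_n\in[-u,u]$ with $\|f_n-g_n\|\to0$. Every subsequence has a further subsequence with $|f_{n_k}-g_{n_k}|\le x/k$ for some $x\in E_+$. Since $K(\cdot,t)$ is uniformly continuous on $[-Ju(t),Ju(t)]$, we get $\Psi(f_{n_k})-\Psi(g_{n_k})\to0$ almost everywhere. The convergence is dominated by $2K_u^*$.
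\end{proof}

\begin{remark}\rm
Completeness is essential here. On the lattice of continuous piecewise affine functions on $[0,1]$, with the supremum norm, let $V(f)$ be the Lebesgue measure of $\{t:f(t)>t^2\}$. This valuation is continuous, because $f(t)=t^2$ has only finitely many solutions. But if $\sup_t|f(t)-t^2|<\varepsilon$, then $V(f+\varepsilon)=1$ and $V(f-\varepsilon)=0$. So $V$ is not uniformly continuous on order intervals.
\end{remark}

\subsection{Valuations on spaces of continuous functions}

For a single valuation on $C(S)$, one finite measure on $S$ is enough. This gives the representation of \cite{TV2} without metrizability.

\begin{corolario}
Let $S$ be any compact Hausdorff space. A map $V:C(S)\to\R$ is a continuous valuation if and only if there are a finite Radon measure $\mu$ on $S$ and a kernel $K$ for the natural map $C(S)\to L_0(\mu)$ such that
$$V(f)=\int_SK(f(t),t)\,d\mu(t)\qquad(f\in C(S)).$$
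\end{corolario}

\begin{proof}
The natural map is a model, so sufficiency follows from Proposition \ref{p:converse}. Given $V$, let $\nu_n$ be the measure on $S$ provided by Proposition \ref{p:control} for the constant function $n$. Put $\mu=\sum_n2^{-n}\nu_n/(1+\nu_n(S))$. If $0\le u\le n$, then \eqref{e:dom} holds with $w_u=d\nu_n/d\mu$, and Proposition \ref{p:kernel} applies.
\end{proof}

\end{document}
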